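\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
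\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\UU}{\mathfrak U}
\newcommand{\hV}{\widehat V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[A short proof of abundance for threefolds]{A short proof of abundance for threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that nef log canonical divisors on projective
threefolds are semiample in characteristic $>5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal model program produces pairs whose log canonical divisor is
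nef. For threefolds in positive characteristic, the following statement
says that this divisor defines a morphism.

\smallskip
\noindent\textbf{Abundance conjecture.}
\emph{On a three-dimensional projective lc pair $(X,B)$ over a perfect
field of positive characteristic, $K_X+B$ is semiample whenever it is nef.}

\smallskip
Its complex analogue is due to Miyaoka, Kawamata and
Keel--Matsuki--McKernan \cite{Miy88,Kaw92,KMM94}. For $p>3$, a series of
papers (see \cite{XZ19,Wit21,Xu24,Xu23} and their references) left only
the case of numerical dimension one and nef dimension three. That case was
settled in 2026 by Bernasconi, Witaszek and Xu for $p>42$ \cite{BWX26},
and by OpenAI for $p>3$ \cite{Ope26a,Ope26b}. Du \cite{Du26} found a short
argument under a strict inequality for Chern numbers.

We give a short proof of the following result, which contains
\cite[Theorem 1.1]{BWX26}. It uses no result of
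\cite{BWX26,Ope26a,Ope26b,Du26}.

\begin{theorem}\label{thm:abundance}
Let $k$ be a perfect field of characteristic $p>5$. For every
three-dimensional projective lc pair $(X,B)$ over $k$ with $K_X+B$ nef,
the divisor $K_X+B$ is semiample.
\end{theorem}

\subsection*{Outline of the proof}

After one run of the MMP, a counterexample gives a smooth projective
threefold $V$ and a connected effective divisor $D$ such that
\[
 \OO_V(D)|_{D_{\mathrm{red}}}\text{ is torsion},\qquad
 K_V\cdot D\equiv0,\qquad n(D)=3
\]
(Proposition~\ref{prop:reduction}). Put $\II=\OO_V(-D)$, and let $\UU$ be
the formal neighbourhood of $D$ with $D$ removed. The heart of the paper
is Corollary~\ref{cor:vanishing}:
\begin{equation}\label{eq:intro-vanishing}
 H^1(\UU,\Omega^1_V)=H^1(\UU,F_*\OO_V/\OO_V)=0.
\end{equation}
Through the Cartier operator, this forces the degrees of line bundles on
the formal neighbourhood to form a $p$-divisible subgroup of $\Z$. That is
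impossible, since an ample bundle has positive degree.

To prove that $H^1(\UU,\EE)=0$, we consider the function
\[
 e(j)=h^0(\EE\otimes\II^{j-n}/\II^j)-h^2(\EE\otimes\II^j/\II^{j+n}),
 \qquad n\gg0.
\]
When $\chi(\EE|_D)=0$ it is nondecreasing, and the vanishing follows if it
is constant. If one value of $n$ worked for all $j$, then $e$ would be
periodic and hence constant. We arrange this by a deformation. If $\II^r$
is trivial on $\ell D$, then on $p\ell D$ it has a $\tau$-th power for
every $\tau\in k$. After a twist by a general such power, a single $n$ of
size about $3\ell$ works for all $j$, where $3$ is the rank of
$\Omega_V^1$. When $\ell$ is large, semicontinuity shows that the twist
does not change a given value $e(j)$. We need room for two intervals of
length $n$ inside one of length $p\ell$. This is why we assume $p>6$; the
argument does not recover the case $p=5$ of \cite{Ope26b}.

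\subsection*{Relation to earlier work}

The proof in \cite{BWX26} passes to tame covers, classifies slc
Calabi--Yau surfaces, uses index bounds from a companion paper, and
computes obstructions with Witt vectors. None of this is needed here.

The final contradiction, between $p$-divisibility on $\UU$ and the degree,
is OpenAI's idea. Their proof consists of an obstruction theorem
\cite[\S\S3--6]{Ope26a} and a reduction to it \cite{Ope26b}. That theorem
assumes that, near $D$, a $p$-power of $\omega_V$ comes from a divisor
supported on $D$. The reduction isolates a component by a partial MMP,
extends a trivialization across finitely many points, and takes a finite
cover. Our reduction has none of these three steps, and we use only the
numerical condition $K_V\cdot D\equiv0$. Our contribution is the
derivation of \eqref{eq:intro-vanishing} by the deformation above. We know
\cite{Ope26a} through the account in \cite[\S2.1]{Ope26b}, and claim no
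priority for the statement \eqref{eq:intro-vanishing} itself.

The other ingredients have precedents. The reduction follows
\cite{Kaw92,Kol92,BWX26}, with bend and break used as in
\cite[\S3]{Ope26b}. Semistability of the tangent bundle is obtained as in
\cite{MR83,Lan15,XZ19}. Counting sections on thickenings goes back to
Mumford \cite{Mum69} and Totaro \cite{Tot09}. It is developed in
\cite{BWX26}, where truncated exponentials also appear, and in
\cite{Du26}, which excludes the case $\chi(\OO_D)>0$.

\subsection*{Organization}

Section~\ref{sec:preliminaries} lists the results we quote and constructs
$(V,D)$. Section~\ref{sec:thickenings} bounds the sections of semistable
bundles on thickenings of $D$. The deformation is built in
Section~\ref{sec:family} and applied in Section~\ref{sec:connecting}.
Section~\ref{sec:abundance} concludes.

\subsection*{AI disclosure}

This paper was written by an AI model and has not been refereed.

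\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and conventions}

Except in Theorem~\ref{thm:abundance}, the field $k$ is uncountable and
algebraically closed, of characteristic $p>5$.

\noindent $\bullet$ The letter $q$ always denotes a power of $p$, and $F$
is the absolute Frobenius.

\noindent $\bullet$ Our terminology for pairs is that of \cite{KM98}, with
rational boundaries. Threefolds have projective resolutions and log
resolutions which change nothing outside the singular locus and the given
divisor \cite{CP}.

\noindent $\bullet$ Let $N$ be a nef divisor and $H$ an ample divisor on a
projective threefold. Then $\nu(N)=1$ means that $N\not\equiv0$ and
$N^2\cdot H=0$. The equality $n(N)=3$ means that no curve of $N$-degree
zero passes through a very general point. For a prime divisor $S$,
\begin{equation}\label{eq:trivial-on-S}
 N\cdot S\cdot H=0\quad\Longrightarrow\quad N|_S\equiv0,
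\end{equation}
because every curve on $S$ lies in a member of some multiple of $H|_S$.

\noindent $\bullet$ If the threefold is smooth and $\nu(N)=1$, the Hodge
index theorem \cite[Exp.~XIII, \S7]{SGA6} gives, for every $\Q$-divisor $A$,
\begin{equation}\label{eq:hodge}
 A\cdot N\cdot H=0\quad\Longrightarrow\quad A^2\cdot H\leq0,
\end{equation}
with equality only if $A$ is numerically a multiple of $N$.

\subsection{MMP reduction step}

We quote the following results on threefolds.

\begin{theorem}\label{thm:known}
Let $(X,B)$ be a projective lc threefold pair over $k$.
\begin{enumerate}
\item If $K_X+B$ is nef, then it is $\Q$-linearly equivalent to an
effective divisor, and it is semiample unless $\nu(K_X+B)=1$ and
$n(K_X+B)=3$ \textup{(\cite[Theorems 1.4, 1.6, 1.8]{Xu24},
\cite[Theorem 1.1]{Xu23})}.
\item There is a crepant projective birational morphism
$(X',B')\to(X,B)$ with $B'\geq0$ and $X'$ terminal and $\Q$-factorial
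\textup{\cite[Theorem 2.27]{Xu23}}.
\item If $(X,B)$ is $\Q$-factorial dlt and $K_X+B$ is pseudo-effective,
then there is a $(K_X+B)$-MMP ending with a $\Q$-factorial dlt pair whose
log canonical divisor is nef \textup{(\cite[Theorem 1.1]{HNT20},
\cite[Theorem 1.5]{Xu24})}.
\item If $(X,B)$ is $\Q$-factorial dlt and $K_X+B$ is nef, then
$(K_X+B)|_{\lfloor B\rfloor}$ is semiample
\textup{\cite[Theorem 1.3]{Wal18}}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:bend-and-break}
Let $Y$ be a normal projective threefold, $H$ an ample Cartier divisor,
and $N$ a nef Cartier divisor with $\nu(N)=1$ and $n(N)=3$. Then
$K_Y\cdot N\cdot H\geq0$.
\end{lemma}

\begin{proof}
Suppose not. For $j\gg0$, let $C$ be a general complete intersection of
very ample multiples of $H$ and $H+jN$. It is a smooth curve in the smooth
locus of $Y$, with $K_Y\cdot C<0$ and
\[
 \frac{N\cdot C}{-K_Y\cdot C}
 =\frac{N\cdot H^2}{-K_Y\cdot H^2-jK_Y\cdot N\cdot H}<\frac16.
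\]
By bend and break \cite[Theorem II.5.8]{Kol96}, each point of $C$ lies on
a rational curve whose $N$-degree is at most $2\dim Y=6$ times this ratio,
and is therefore zero. The curves $C$ cover a dense open set, which
contradicts $n(N)=3$.
\end{proof}

\begin{setting}\label{set:main}
Let $V$ be a smooth projective threefold with an ample divisor $H$. Let
$D=\sum d_iS_i$ be a nonzero effective divisor with connected support,
where the $S_i$ are its prime components and $\gcd(d_i)=1$. Assume that
\[
 \OO_V(D)|_{D_{\mathrm{red}}}\text{ is torsion},\qquad
 K_V\cdot D\equiv0,\qquad n(D)=3.
\]
The first condition implies that $D$ is nef, that $D\cdot S_i\equiv0$ for
all $i$, and that $\nu(D)=1$.
\end{setting}

\begin{proposition}\label{prop:reduction}
If Theorem~\ref{thm:abundance} fails over $k$, then there is a pair
$(V,D)$ as in Setting~\ref{set:main}.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1. The boundary.}
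By Theorem~\ref{thm:known}(i) and (ii), there is an lc pair $(X,B)$ with
$X$ terminal and $\Q$-factorial, and a nef divisor $G\geq0$, such that
\[
 K_X+B\sim_\Q G,\qquad\nu(G)=1,\qquad n(G)=3.
\]
For an ample divisor $H_X$, Lemma~\ref{lem:bend-and-break} gives
$B\cdot G\cdot H_X=-K_X\cdot G\cdot H_X\leq0$. Also $G^2\cdot H_X=0$.
Terminal threefolds have isolated singularities. Hence, by
\eqref{eq:trivial-on-S}, $G$ is numerically trivial on
$Z=\Supp(B+G)\cup\Sing X$.

\smallskip
\noindent\emph{Step 2. One MMP.}
Let $g:W\to X$ be a log resolution of $(X,B+G)$ which is an isomorphism
outside $Z$. Let $\Delta$ be the reduced divisor formed by the exceptional
divisors and the strict transform of $\Supp(B+G)$. Since $(X,B)$ is lc,
\[
 K_W+\Delta\sim_\Q G_W\quad\text{for some }G_W\geq g^*G
 \text{ supported on }\Delta.
\]
Run a $(K_W+\Delta)$-MMP $W\dashrightarrow Y$, and let $\Delta_Y$ and
$G_Y$ be the transforms of $\Delta$ and $G_W$. Each step is negative for
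the transform of $G_W$, so the map is an open immersion on
$W\setminus\Delta$. Take a common resolution $\alpha:V\to W$,
$\beta:V\to Y$ with $\alpha$ an isomorphism over $W\setminus\Delta$. Put
\[
 h=g\alpha,\qquad N=h^*G,\qquad D'=\beta^*G_Y.
\]
The divisor $D'$ is nef, and $\alpha^*G_W-D'$ is effective and
$\beta$-exceptional. If $D'$ were zero, then $N\leq\alpha^*G_W$ would be a
nonzero effective nef $\beta$-exceptional divisor, against the negativity
lemma. So $D'\ne0$.

\smallskip
\noindent\emph{Step 3. The divisor $D$.}
The divisor $N$ is numerically trivial on $h^{-1}(Z)$. This set supports
$N$, $D'$, and a divisor $\Q$-linearly equivalent to $K_V$, because
$K_X\sim_\Q G-B$. Thus
\[
 N^2\equiv D'\cdot N\equiv K_V\cdot N\equiv0.
\]
By \eqref{eq:hodge}, the nef divisor $D'$ is numerically a positive
multiple of $N$, so it is numerically trivial on its support. It is also
semiample on its reduced support, by Theorem~\ref{thm:known}(iv), since
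$\beta(\Supp D')\subseteq\Delta_Y$. Hence it is torsion there. Let $D$ be
a connected component of $D'$, rescaled to have coprime integer
coefficients. Then $\OO_V(D)|_{D_{\mathrm{red}}}$ is torsion, and
\eqref{eq:hodge} shows that $D$ too is numerically a positive multiple of
$N$. This gives $K_V\cdot D\equiv0$ and $n(D)=3$.
\end{proof}

From now until the end of Section~\ref{sec:connecting} we work in
Setting~\ref{set:main}.

\subsection{Semistability}

The slope of a torsion-free sheaf $\EE$ on $V$ is
$\mu(\EE)=c_1(\EE)\cdot D\cdot H/\rk\EE$. The sheaf is \emph{strongly
semistable} if all its Frobenius pullbacks are semistable for this slope.
In that case Langer's form of the Bogomolov inequality
\cite[Theorem 3.2]{Lan04}, for the nef divisors $D$ and $H$, reads
\begin{equation}\label{eq:bogomolov}
 2\rk(\EE)\,\ch_2(\EE)\cdot H\leq c_1(\EE)^2\cdot H.
\end{equation}
For a subsheaf $\KK\subseteq F^*\EE$, the canonical connection induces a
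linear map
\begin{equation}\label{eq:second-form}
 \KK\longrightarrow(F^*\EE/\KK)\otimes\Omega^1_V.
\end{equation}
If this map vanishes, then $\KK$ is the pullback of a subsheaf of $\EE$,
by Cartier descent.

\begin{proposition}\label{prop:semistable}
For $0\leq i\leq3$, the bundle $\Omega_V^i$ is strongly semistable of
slope zero.
\end{proposition}

\begin{proof}
The slopes vanish because $K_V\cdot D\equiv0$. As $\Omega^1_V=T_V^\vee$
and $\Omega_V^2=T_V\otimes\omega_V$, it is enough to treat $T_V$.

\smallskip
\noindent\emph{Step 1. Semistability.}
Suppose that the maximal destabilizing subsheaf $\FF\subset T_V$ has slope
$\mu_0>0$, and put $\QQ=T_V/\FF$. We claim that $\FF$ is closed under
brackets and $p$-th powers. If $\rk\FF=1$, the first assertion is
automatic, and the $p$-th power map $F^*\FF\to\QQ$ vanishes since
$p\mu_0>\mu_{\max}(\QQ)$. If $\rk\FF=2$, then $\mu(\QQ)=-2\mu_0$ and
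$\mu_{\max}(\Omega_V^1)=2\mu_0$. The bracket $\bigwedge^2\FF\to\QQ$
vanishes by slopes. If $F^*\FF\to\QQ$ were nonzero, its kernel $\KK$ would
have rank one and slope greater than $2p\mu_0$. The map
\eqref{eq:second-form} for $\KK\subset F^*\FF$ would vanish, because
$\mu_{\max}(\QQ\otimes\Omega_V^1)=0$. Then $\KK$ would descend and
destabilize $\FF$. This proves the claim.

Let $\pi:V\to Y$ be the quotient by the foliation $\FF$ \cite{Eke87}. It
is a finite homeomorphism onto a normal projective threefold, Frobenius
factors through it, and
\[
 \pi^*K_Y\sim K_V-(p-1)c_1(\FF).
\]
The factorization gives Cartier divisors $D_Y$ and $H_Y$ which pull back
to $pD$ and $pH$. Then $H_Y$ is ample, $D_Y$ is nef with $\nu(D_Y)=1$ and
$n(D_Y)=3$, and $K_Y\cdot D_Y\cdot H_Y<0$. This contradicts
Lemma~\ref{lem:bend-and-break}.

\smallskip
\noindent\emph{Step 2. Frobenius pullbacks.}
Let $\EE$ be a semistable bundle of rank three. Suppose that $F^*\EE$ is
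unstable, with maximal destabilizing subsheaf $\KK$ and quotient $\QQ$.
One of $\KK$ and $\QQ$ has rank one. By Step~1, $\KK\otimes T_V$ is
semistable of slope $\mu(\KK)$ in the first case, and
$\QQ\otimes\Omega_V^1$ is semistable of slope $\mu(\QQ)$ in the second.
Since $\mu(\KK)>\mu_{\max}(\QQ)$, the map \eqref{eq:second-form} vanishes
in both cases. So $\KK$ descends and destabilizes $\EE$, a contradiction.
Now apply this repeatedly, starting from $\EE=T_V$.
\end{proof}

\subsection{Thickenings and the punctured neighbourhood}

Write $\II^j=\OO_V(-jD)$ for $j\in\Z$; a \emph{power} of $\II$ may have any
integer exponent. The schemes $nD$ are Cohen--Macaulay of dimension two,
so sections of vector bundles on them extend uniquely across finite sets
of closed points.

\begin{lemma}\label{lem:orders}
Let $r,\ell\geq1$. The line bundle $\II|_{\ell D}$ has finite order. If
$\II^r|_{\ell D}$ is trivial, then $\II^{rq}|_{\ell qD}$ is trivial for
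every $q$, and $\ell<r$.
\end{lemma}

\begin{proof}
If a line bundle is trivial on an effective divisor $A$, then near $A$ it
has transition functions in $1+\OO_V(-A)$. So its $q$-th power is trivial
on $qA$. Taking $A=D_{\mathrm{red}}$ and $A=\ell D$ proves the first two
assertions.

The last one is the criterion of Mumford and Totaro
\cite[Lemma 4.1]{Tot09}. If $\ell\geq r$, then $\II^{-r}/\OO_V$ has a
generating section $s$. The sections $s^q\in H^0(\II^{-rq}/\OO_V)$ have
linearly dependent images in $H^1(V,\OO_V)$. A relation with highest term
$s^q$ lifts to a section of $\OO_V(rqD)$ without zeros on $D$. Then $D$ is
semiample, which is incompatible with $\nu(D)=1$ and $n(D)=3$.
\end{proof}

Let $\hV$ be the completion of $V$ along $D$. We use the same letter for a
coherent sheaf $\EE$ on $V$ and for its completion. The groups
$H^i(\EE/\II^n\EE)$ are finite-dimensional, so the Mittag-Leffler
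condition holds and
\begin{equation}\label{eq:limit}
 H^i(\hV,\EE)=\varprojlim_nH^i(\EE/\II^n\EE).
\end{equation}
The punctured neighbourhood $\UU$ enters only through the notation
\[
 H^i(\UU,\EE):=\varinjlim_jH^i(\hV,\EE(jD))
 =H^i\bigl(\hV,\varinjlim_j\EE(jD)\bigr).
\]
Short exact sequences on $V$ give long exact sequences of these groups.

\section{Sections of semistable bundles on finite thickenings}
\label{sec:thickenings}

We show that a strongly semistable bundle of slope zero cannot contain
many different line bundles on a large thickening of $D$.

\subsection{Balanced sheaves}

For a coherent sheaf $\QQ$ on $V$, put
$\gamma(\QQ)=\ch_2(\QQ)\cdot H\in\frac12\Z$. This is additive in exact
sequences. If $\dim\Supp\QQ\leq1$, then $\gamma(\QQ)\geq0$, with equality
exactly when the support is finite.

\begin{definition}
A coherent sheaf $\QQ$ supported on $\Supp D$ is \emph{balanced} if
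$\gamma(\QQ)=0$ and $\gamma\geq0$ on all quotients of $\QQ$. A line bundle
on $nD$ is \emph{admissible} if its restriction to $D$ is a power of
$\II|_D$.
\end{definition}

Subsheaves of a balanced sheaf have $\gamma\leq0$. So the image of a map
between balanced sheaves has $\gamma=0$, and it follows that its kernel,
image and cokernel are balanced. Extensions of balanced sheaves are
balanced. So are twists by powers of $\II$, because $D\cdot S_i\equiv0$.

\begin{lemma}\label{lem:line-bundles}
\leavevmode
\begin{enumerate}
\item An admissible line bundle $\MM$ on $nD$ is balanced. Each balanced
subsheaf of $\MM$ equals $\II^u\MM$ outside a finite set, for some
$0\leq u\leq n$.
\item $H^0(\hV\setminus\Sigma,\OO_{\hV})=k$ for every finite set $\Sigma$
of closed points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\OO_Z$ be a quotient of $\OO_D$, and let $A=\sum a_iS_i$ be the
largest effective divisor contained in $Z$. The kernel of $\OO_Z\to\OO_A$
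has support of dimension at most one. Since $D\cdot S_i\equiv0$,
\[
 2\gamma(\OO_A)=-A^2\cdot H
 =\sum_{i<j}d_id_j\Bigl(\frac{a_i}{d_i}-\frac{a_j}{d_j}\Bigr)^2
   S_i\cdot S_j\cdot H\geq0.
\]
As $D$ is connected and $\gcd(d_i)=1$, equality holds exactly for $A=0$
and $A=D$. Thus $\gamma(\OO_Z)\geq0$, with equality exactly when $Z$ is
finite or $Z=D$. This proves (i) for $n=1$.

In general $\MM$ is an iterated extension of powers of $\II|_D$, so it is
balanced. Given a nonzero balanced subsheaf $\KK$, take the largest $u$
with $\KK\subseteq\II^u\MM$. The map $\KK\to\II^u\MM/\II^{u+1}\MM$ is
nonzero, hence surjective outside a finite set by the case $n=1$.
Nakayama's lemma concludes.

(ii) Functions extend across $\Sigma$ on every $nD$, so we may assume
$\Sigma=\varnothing$. If the assertion fails, there is a function $f\ne0$
on $\hV$ which vanishes at a closed point. Take the largest $j$ with
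$f\in H^0(\hV,\II^j)$. By (i), $f$ generates $\II^j|_D$ outside a finite
set, and hence everywhere by Krull's principal ideal theorem. So $f$
trivializes $\II^j$ on $\hV$, and $j>0$ because $f$ has a zero. This
contradicts Lemma~\ref{lem:orders}.
\end{proof}

The next lemma is a form of Langton's semistable reduction \cite{Lgt75},
with termination supplied by the Bogomolov inequality.

\begin{lemma}\label{lem:model}
Let $\EE$ be a strongly semistable vector bundle of slope zero. There are
an integer $c\geq0$ and a coherent sheaf $\GG$ with
$\II^c\EE\subseteq\GG\subseteq\EE$ such that $\GG/\II^n\GG$ is balanced
for all $n\geq1$.
\end{lemma}

\begin{proof}
Consider all $\GG\subseteq\EE$ with $\EE/\GG$ supported on $\Supp D$. They
have slope zero, so they are strongly semistable. By \eqref{eq:bogomolov}
and \eqref{eq:hodge}, they satisfy $\gamma(\GG)\leq0$. Choose one with
$\gamma(\GG)$ maximal. Every quotient $\GG/\GG'$ of $\GG/\II^n\GG$ then
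has $\gamma(\GG/\GG')=\gamma(\GG)-\gamma(\GG')\geq0$. Finally
$\gamma(\II^n\GG)=\gamma(\GG)$, since
$c_1(\GG)\cdot D\cdot H=D^2\cdot H=0$.
\end{proof}

\subsection{Two bounds by the rank}

\begin{proposition}\label{prop:rank-bounds}
Let $\EE$ be a strongly semistable vector bundle of slope zero and rank
$\rho$, and let $c$ be as in Lemma~\ref{lem:model}.
\begin{enumerate}
\item Let $n\geq m\geq1$, and let $\MM_0,\ldots,\MM_\rho$ be admissible
line bundles on $nD$. Assume that no $\MM_i\otimes\MM_j^{-1}$ with $i\ne j$
restricts to a power of $\II$ on $mD$. Then, among any maps
$s_i:\MM_i\to\EE|_{nD}$ for $0\leq i\leq\rho$, at least one has image
annihilated by $\II^{\rho m+c}$.
\item $\dim_kH^0(\UU,\EE)\leq\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\GG$ be as in Lemma~\ref{lem:model}.

(i) Put $\MM_i'=\II^c\otimes\MM_i$. The inclusion $\II^c\EE\subseteq\GG$
turns $s_i$ into a map $s_i':\MM_i'\to\GG/\II^n\GG$. The local ring of $V$
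at a generic point $\eta$ of $D$ is a discrete valuation ring. So every
submodule of $(\GG/\II^n\GG)_\eta$ is generated by $\rho$ elements. By
Nakayama's lemma we can renumber so that, at $\eta$, the image of $s_0'$
lies in the sum of the other images. For $0\leq i\leq\rho$, set
\[
 \NN_i=\im s_1'+\cdots+\im s_i',\qquad
 \KK_i=(s_0')^{-1}(\NN_i)\subseteq\MM_0',
\]
with $\NN_0=0$. These sheaves are balanced. By
Lemma~\ref{lem:line-bundles}(i), outside a finite set we have
$\KK_i=\II^{u_i}\MM_0'$ with $n\geq u_0\geq\cdots\geq u_\rho$. The
renumbering gives $u_\rho=0$.

The balanced sheaf $\KK_i/\KK_{i-1}$ embeds in $\NN_i/\NN_{i-1}$, which is
a balanced quotient of $\MM_i'$. It is therefore the quotient of two
balanced subsheaves of $\MM_i'$. The same lemma gives, outside a finite
set,
\[
 \II^{u_i}\MM_0'/\II^{u_{i-1}}\MM_0'\simeq\II^v\MM_i'/\II^{v'}\MM_i'
 \qquad\text{for some }0\leq v\leq v'\leq n.
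\]
Comparing annihilators, we see that both sides are line bundles on
$(u_{i-1}-u_i)D$. The isomorphism extends across the finite set, so the
hypothesis forces $u_{i-1}-u_i<m$. Hence $u_0<\rho m$. The image of $s_0'$
maps onto $\II^c\im s_0\subseteq\EE|_{nD}$. Thus $\II^{\rho m+c}\im s_0$
vanishes outside a finite set, and therefore everywhere.

(ii) Otherwise there are $k$-linearly independent sections
$s_0,\ldots,s_t\in H^0(\hV,\GG(jD))$, for some $j$, such that the induced
map $s:\OO_{\hV}^{t+1}\to\GG(jD)$ has a nonzero kernel $\KK$. Take $t$
minimal. Then every coordinate projection $\KK\to\OO_{\hV}$ is injective.

As $\GG$ is torsion-free, the image of $\KK$ in $\OO_D^{t+1}$ is
$\KK/\II\KK\ne0$. For $n\gg0$, the Artin--Rees lemma gives
$\im s\cap\II^n\GG(jD)\subseteq\II\im s$. So $\KK/\II\KK$ is also the
image of
\[
 \ker\bigl(\OO_{nD}^{t+1}\longrightarrow\GG(jD)/\II^n\GG(jD)\bigr),
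\]
and is therefore balanced. Choose a coordinate on which it is nonzero. By
Lemma~\ref{lem:line-bundles}(i) and Nakayama's lemma, that projection
$\KK\to\OO_{\hV}$ is an isomorphism outside a finite set $\Sigma$. The
preimage of $1$ is a nontrivial relation $\sum f_is_i=0$ on
$\hV\setminus\Sigma$. Its coefficients are constant by
Lemma~\ref{lem:line-bundles}(ii). As the $s_i$ are sections of the vector
bundle $\EE(jD)$, the relation holds on all of $\hV$, a contradiction.
\end{proof}

\section{A one-parameter family of line bundles}\label{sec:family}

\subsection{Powers with exponent in the ground field}

We first choose a trivialization which is close to optimal. This is where
our argument uses $p\geq7$.

\begin{lemma}\label{lem:constants}
There are positive integers $r,\ell,m$ with $6m+3\leq p\ell$ such that
$\II^r|_{\ell D}$ is trivial and $\II^{rq}|_{mqD}$ is nontrivial for
every $q$.
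\end{lemma}

\begin{proof}
Let $\lambda$ be the supremum of $\ell/r$ over all $r,\ell\geq1$ with
$\II^r|_{\ell D}$ trivial. By Lemma~\ref{lem:orders}, $0<\lambda\leq1$.
Choose such a pair with $7\ell>6\lambda r$. After multiplying both entries
by a power of $p$, we may assume $7\ell\geq6\lambda r+9$. Then
$m=\lfloor\lambda r\rfloor+1$ has the required properties.
\end{proof}

Fix $r$, $\ell$ and $m$. Near $D$, choose transition functions
$1+x_{\alpha\beta}$ for $\II^r$ with $x_{\alpha\beta}\in\II^\ell$. Consider
the truncated binomial series
\[
 (1+x)^\tau:=\sum_{i=0}^{p-1}\binom{\tau}{i}x^i\in\Z_{(p)}[\tau,x].
\]
The identities
\[
 \bigl((1+x)(1+y)\bigr)^\tau=(1+x)^\tau(1+y)^\tau,\qquad
 (1+x)^{\tau+\tau'}=(1+x)^\tau(1+x)^{\tau'}
\]
hold modulo $(x,y)^p$, because they do so over $\Q$. For each $q$, the
functions $(1+x_{\alpha\beta}^q)^\tau$ therefore define a line bundle on
$p\ell qD\times\mathbb A^1$. Let $\PP_{\tau,q}$ be its fibre over
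$\tau\in k$.

\begin{lemma}\label{lem:family}
The line bundles $\PP_{\tau,q}$ on $p\ell qD$ have the following
properties.
\begin{enumerate}
\item $\PP_{\tau,q}\otimes\PP_{\tau',q}\simeq\PP_{\tau+\tau',q}$, and
$\PP_{\tau,q}$ is trivial on $\ell qD$.
\item The pullback of $\PP_{\tau,q}$ by $F:p^2\ell qD\to p\ell qD$ is
$\PP_{\tau^p,pq}$.
\item The set $\Lambda_q$ of those $\tau$ for which $\PP_{\tau,q}$
restricts to a power of $\II$ on $mqD$ is a finite subgroup of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are read off from the transition functions. The Picard
functor of the proper scheme $mqD$ is representable
\cite[Corollary 4.18.3]{Kle05}, and the family defines a homomorphism
$\mathbb G_a\to\Pic_{mqD/k}$. It sends $1$ to $\II^{rq}|_{mqD}$, which is
nontrivial. Its kernel is thus a proper closed subgroup, hence finite.
Since $\II|_{mqD}$ has finite order, (iii) follows.
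\end{proof}

\subsection{Thin bundles}

Below, \emph{general} $\tau$ means all $\tau\in k$ outside a finite set,
which may depend on $q$.

\begin{definition}\label{def:thin}
A vector bundle $\EE$ on $V$ is \emph{thin} if
\begin{enumerate}
\item $H^0(\UU,\EE)$ is finite-dimensional;
\item for $q\gg0$ and general $\tau$, the ideal $\II^{(3m+1)q}$ annihilates
every global section of $\EE\otimes\II^j\otimes\PP_{\tau,q}|_{nD}$, for all
$j\in\Z$ and $1\leq n\leq p\ell q$.
\end{enumerate}
\end{definition}

Write $\EE^\dagger=\EE^\vee\otimes\omega_V$. Let
$\BB\subset\ZZ\subset F_*\Omega_V^1$ be the subbundles of locally exact
forms and of closed forms. Thus $\BB\simeq F_*\OO_V/\OO_V$, and the Cartier
operator $C$ gives an exact sequence
\begin{equation}\label{eq:cartier}
 0\longrightarrow\BB\longrightarrow\ZZ\xrightarrow{\ C\ }\Omega_V^1
 \longrightarrow0.
\end{equation}

\begin{proposition}\label{prop:thin}
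If $\EE$ is one of $\OO_V$, $\Omega_V^1$ and $\BB$, then $\EE$ and
$\EE^\dagger$ are thin.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1. The bundles $\Omega_V^i$.}
By Proposition~\ref{prop:semistable}, we may apply
Proposition~\ref{prop:rank-bounds} to $\Omega_V^i$, whose rank $\rho$ is at
most three. Its second part gives condition (i). For condition (ii), fix
$q\geq c$. There are finitely many $n$ to consider, and those below $mq$
are trivial, so fix $n\geq mq$. Suppose that the condition fails for
infinitely many $\tau$. By Lemma~\ref{lem:family}(iii), we can choose such
values $\tau_0,\ldots,\tau_\rho$ which are distinct modulo $\Lambda_q$.
The offending sections are maps
\[
 (\II^{j_a}\otimes\PP_{\tau_a,q})^{-1}|_{nD}\longrightarrow\Omega_V^i|_{nD}
 \qquad(0\leq a\leq\rho).
\]
By Proposition~\ref{prop:rank-bounds}(i), with $mq$ in place of $m$, one of
them is annihilated by $\II^{\rho mq+c}$. This is a contradiction, since
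$\rho mq+c\leq(3m+1)q$. Hence every $\Omega_V^i$ is thin, and so is
$(\Omega_V^i)^\dagger=\Omega_V^{3-i}$.

\smallskip
\noindent\emph{Step 2. Frobenius pushforward.}
If $\EE$ is thin, then so is $F_*\EE$. Indeed,
$H^0(\UU,F_*\EE)=H^0(\UU,\EE)$, and Lemma~\ref{lem:family}(ii) gives
\[
 F_*\EE\otimes\II^j\otimes\PP_{\tau,q}|_{nD}
 =F_*\bigl(\EE\otimes\II^{pj}\otimes\PP_{\tau^p,pq}|_{pnD}\bigr),
\]
on which $\II^{(3m+1)q}$ acts through $\II^{(3m+1)pq}$. Subbundles of thin
bundles are also thin. Now $\BB$ is a subbundle of $F_*\Omega_V^1$, and
$\BB^\dagger$ is a subbundle of $(F_*\OO_V)^\dagger\simeq F_*\omega_V$.
\end{proof}

\section{Connecting homomorphisms and vanishing}\label{sec:connecting}

\begin{theorem}\label{thm:vanishing}
Suppose that $\EE$ and $\EE^\dagger$ are thin. Then $\chi(\EE|_D)\leq0$.
If equality holds, then $H^1(\UU,\EE)=0$.
\end{theorem}

\begin{proof}
Put $\chi=\chi(\EE|_D)$. For integers $a<b$, write
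\[
 H^i(a,b)=H^i(\EE\otimes\II^a/\II^b),\qquad
 H^i_\tau(a,b)=H^i(\EE\otimes\II^a/\II^b\otimes\PP_{\tau,q}),
\]
the second being defined when $b-a\leq p\ell q$. Dimensions are denoted by
$h^i$ and $h^i_\tau$. Both sheaves are filtered by the $\EE\otimes\II^j|_D$,
so they have Euler characteristic $(b-a)\chi$. Serre duality on $(b-a)D$
gives
\begin{equation}\label{eq:duality}
 h^2_\tau(a,b)=h^0(\EE^\dagger\otimes\II^{-b}/\II^{-a}\otimes\PP_{-\tau,q}),
\end{equation}
and likewise without the twist.

\smallskip
\noindent\emph{Step 1. A dimension count.}
For $a'<a<b<b'$, there are exact sequences
\begin{gather*}
 0\to H^0(a,b)\to H^0(a',b)\to H^0(a',a)\xrightarrow{\ \delta\ }H^1(a,b),\\
 H^1(a,b)\xrightarrow{\ \partial\ }H^2(b,b')\to H^2(a,b')\to H^2(a,b)\to0.
\end{gather*}
We have $\partial\delta=0$, because $\delta$ factors through $H^1(a,b')$.
Subtracting the ranks of $\delta$ and $\partial$ from $h^1(a,b)$ gives
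\begin{equation}\label{eq:count}
 \dim\frac{\ker\partial}{\im\delta}
 =\bigl(h^0(a',b)-h^2(b,b')\bigr)-\bigl(h^0(a',a)-h^2(a,b')\bigr)-(b-a)\chi.
\end{equation}
The same formula holds for the twisted groups, provided that
$b'-a'\leq p\ell q$.

\smallskip
\noindent\emph{Step 2. A general twist.}
Let $q\gg0$, let $\tau$ be general, and put $w=(3m+1)q$. By
Lemma~\ref{lem:constants}, $2w+1\leq p\ell q$. Define
\[
 e_\tau(j)=h^0_\tau(j-w,j)-h^2_\tau(j,j+w)\qquad(j\in\Z).
\]
This function is periodic, because $\II|_{wD}$ has finite order.

A section of a vector bundle on $(w+1)D$ which is annihilated by $\II^w$
vanishes on $D$. So thinness of $\EE$ and $\EE^\dagger$, together with
\eqref{eq:duality}, gives for every $j$
\[
 h^0_\tau(j-w-1,j)=h^0_\tau(j-w,j),\qquad
 h^2_\tau(j,j+w+1)=h^2_\tau(j,j+w).
\]
The twisted form of \eqref{eq:count}, with
$(a',a,b,b')=(j-w,j,j+1,j+1+w)$, now yields
\[
 e_\tau(j+1)-e_\tau(j)\geq\chi\qquad(j\in\Z).
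\]
Summing over a period, we find that $\chi\leq0$, and that $e_\tau$ is
constant if $\chi=0$. Assume from now on that $\chi=0$.

\smallskip
\noindent\emph{Step 3. Removing the twist.}
For fixed $j$, the spaces $H^0(j-n,j)$ increase with $n$. They stabilize,
since
\[
 h^0(j-n,j)\leq h^0(V,\EE\otimes\II^{j-n})+h^1(V,\EE\otimes\II^j)
 \leq\dim H^0(\UU,\EE)+h^1(V,\EE\otimes\II^j).
\]
By \eqref{eq:duality}, the numbers $h^2(j,j+n)$ also stabilize.

Fix $a<b$. Choose $n$ so that both sequences are constant from $n$ onwards,
for $j=a$ and for $j=b$. Then take $q\geq n$ large enough for Step~2. For
general $\tau$ and $j\in\{a,b\}$, we have
\[
 h^0(j-n,j)=h^0_\tau(j-n,j)\leq h^0_\tau(j-w,j)\leq h^0(j-w,j)=h^0(j-n,j).
\]
The first equality holds because $\PP_{\tau,q}$ is trivial on $nD$. The
second inequality is upper semicontinuity at $\tau=0$. The same chain shows
that $h^2_\tau(j,j+w)=h^2(j,j+n)$. Consequently, for $a'\leq a-n$ and
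$b'\geq b+n$, the right side of the untwisted formula \eqref{eq:count}
equals $e_\tau(b)-e_\tau(a)=0$. In other words,
\begin{equation}\label{eq:exact}
 H^0(a',a)\xrightarrow{\ \delta\ }H^1(a,b)\xrightarrow{\ \partial\ }H^2(b,b')
 \quad\text{is exact for }a'\ll a\text{ and }b'\gg b.
\end{equation}

\smallskip
\noindent\emph{Step 4. Passing to the limit.}
Represent a class of $H^1(\UU,\EE)$ by $\xi\in H^1(\hV,\EE\otimes\II^a)$.
Fix $a'$ for which $H^0(a',a)$ has stabilized, and let
$\widehat\delta:H^0(a',a)\to H^1(\hV,\EE\otimes\II^a)$ be the connecting
map. For each $b>a$, the image of $\xi$ in $H^1(a,b)$ lifts to every
$H^1(a,b')$, so it lies in $\ker\partial$. By \eqref{eq:exact}, the affine
subspace
\[
 \{s\in H^0(a',a):\xi-\widehat\delta s\text{ maps to zero in }H^1(a,b)\}
\]
is nonempty. These subspaces of a finite-dimensional space decrease as $b$
grows, so they have a common element $s$. By \eqref{eq:limit},
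$\xi=\widehat\delta s$. Hence $\xi$ vanishes in
$H^1(\hV,\EE\otimes\II^{a'})$.
\end{proof}

\begin{corollary}\label{cor:vanishing}
We have $H^1(\UU,\Omega_V^1)=H^1(\UU,\BB)=0$.
\end{corollary}

\begin{proof}
Since $D^2\equiv K_V\cdot D\equiv0$, Riemann--Roch gives
\[
 \chi(\EE|_D)=D\cdot\Bigl(\ch_2(\EE)+\frac{\rk\EE}{12}\,c_2(V)\Bigr).
\]
In particular $\chi(\Omega_V^1|_D)=-9\chi(\OO_D)$. By
Proposition~\ref{prop:thin} and Theorem~\ref{thm:vanishing}, neither
$\chi(\Omega_V^1|_D)$ nor $\chi(\OO_D)$ is positive, so both vanish. Then
also $\chi(\BB|_D)=\chi(\OO_{pD})-\chi(\OO_D)=0$. The equality case of
Theorem~\ref{thm:vanishing} now applies to $\Omega_V^1$ and to $\BB$.
\end{proof}

\section{Proof of abundance}\label{sec:abundance}

The strategy of the next proof is due to OpenAI \cite{Ope26a}; see
\cite[\S2.1]{Ope26b}.

\begin{proposition}\label{prop:impossible}
There is no pair $(V,D)$ as in Setting~\ref{set:main}.
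\end{proposition}

\begin{proof}
Suppose that there is one, and define a homomorphism
\[
 \deg:\Pic(\hV)\longrightarrow\Z,\qquad
 \deg\MM=\sum_id_i\,(\MM|_{S_i}\cdot H|_{S_i}).
\]
It vanishes on each $\OO_{\hV}(S_i)$, and
$\deg\OO_{\hV}(H)=D\cdot H^2>0$. For every $\MM$ we will find $\MM'$ with
$\deg\MM=p\deg\MM'$. This is a contradiction, as $\Z$ has no nonzero
$p$-divisible subgroup.

Cover $D$ by finitely many affine open sets $\Spec A_\alpha\subset V$ with
\'etale coordinates, such that $\MM$ has a generator $e_\alpha$ over the
completion $\widehat A_\alpha$. The ring $\widehat A_\alpha$ is regular,
and the coordinates form a $p$-basis of it. Its differential forms, closed
forms and Cartier operator are therefore the completions of those of
$A_\alpha$.

\smallskip
\noindent\emph{Step 1. Global forms.}
The space $\Gamma=H^0(\UU,\Omega_V^1)$ is finite-dimensional, by
Proposition~\ref{prop:thin}. By Corollary~\ref{cor:vanishing} and
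\eqref{eq:cartier}, we have $H^1(\UU,\ZZ)=0$, and the $p^{-1}$-linear map
$C$ sends the subspace $H^0(\UU,\ZZ)\subseteq\Gamma$ of closed forms onto
$\Gamma$. Counting dimensions, we see that every form in $\Gamma$ is closed
and that $C$ is bijective on $\Gamma$. As $k$ is algebraically closed,
$\Gamma$ has a basis fixed by $C$. Hence $1-C$ is surjective on $\Gamma$.

\smallskip
\noindent\emph{Step 2. A connection.}
Write $e_\beta=g_{\alpha\beta}e_\alpha$. Since $H^1(\UU,\ZZ)=0$, there are
closed forms $\theta_\alpha$, with poles only along $D$, such that
\[
 d\log g_{\alpha\beta}=\theta_\beta-\theta_\alpha.
\]
Logarithmic differentials are fixed by $C$, so the forms
$(1-C)\theta_\alpha$ glue to an element of $\Gamma$. By Step~1 it equals
$(1-C)\theta$ for a closed form $\theta\in\Gamma$. Replacing
$\theta_\alpha$ by $\theta_\alpha-\theta$, we may assume that
$C\theta_\alpha=\theta_\alpha$. For $n\gg0$, the rule
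$\nabla e_\alpha=e_\alpha\otimes\theta_\alpha$ defines a connection
$\nabla:\MM\to\MM\otimes\Omega_V^1(nD)$.

\smallskip
\noindent\emph{Step 3. Cartier descent.}
Set
\[
 \MM'=\ker\bigl(F_*\nabla:F_*\MM\longrightarrow
 F_*(\MM\otimes\Omega_V^1(nD))\bigr).
\]
This is the kernel of a linear map between vector bundles on $\hV$, so it
is coherent and reflexive. By the Jacobson--Cartier theorem
\cite[Theorem 9.2.2]{GS06}, a closed one-form over a field which is fixed
by $C$ is logarithmic. Thus $\theta_\alpha=d\log f_\alpha$ for a rational
function $f_\alpha$ on $\Spec\widehat A_\alpha$. Along a prime divisor not
contained in $D$, the form $\theta_\alpha$ has no pole, so the order of
$f_\alpha$ is divisible by $p$. Locally on the regular scheme
$\Spec\widehat A_\alpha\setminus D$, we can therefore write
$\theta_\alpha=d\log u$ with $u$ a unit. There $u^{-1}e_\alpha$ is a
horizontal generator of $\MM$, and the horizontal sections are its
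multiples by $p$-th powers.

It follows that $F^*\MM'\to\MM$ is an isomorphism on each
$\Spec\widehat A_\alpha\setminus D$. So $\MM'$ is reflexive of rank one,
hence invertible, and
\[
 \MM\simeq\MM'^{\otimes p}\otimes\OO_{\hV}\Bigl(\sum_iv_iS_i\Bigr)
\]
for some integers $v_i$. Therefore $\deg\MM=p\deg\MM'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abundance}]
Normality, log canonicity, nefness and semiampleness are unaffected by
extending a perfect ground field. Passing to the connected components of a
base change, we reduce to an uncountable algebraically closed field. A
counterexample would give a pair $(V,D)$ as in Setting~\ref{set:main}, by
Proposition~\ref{prop:reduction}. Proposition~\ref{prop:impossible} rules
this out.
\end{proof}

\end{document}
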